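\documentclass[12pt,centertags]{amsart}
\usepackage{enumerate,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DA}{\mathcal{D}_{\mathcal{A}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pv}{\tau_{\mathrm{pv}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
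\DeclareMathOperator{\sgn}{sgn}

\title[The Birman-Schwinger principle]{The Birman-Schwinger principle for
singular and unbounded dissipative operators in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostrykin, Makarov, and Skripka proved a Birman-Schwinger principle for
bounded, boundedly invertible dissipative operators in a finite von Neumann
algebra. We show that, with suitably defined Schur complements, it holds for all
dissipative operators affiliated with the algebra. This is a special case of a
principle for semifinite algebras, which we prove under a sharp summability
condition. Neither the perturbation nor the imaginary parts need be of trace
class. As an application, we obtain a formula of Birman-Krein type without
invertibility assumptions.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

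Counting bound states by means of a sandwiched resolvent goes back to the 1961
papers of M.~Sh.~Birman \cite{Birman} and J.~Schwinger \cite{Schwinger}. In
abstract terms their observation reads: {\it If $H_0$ is positive and boundedly
invertible and $V\ge0$ is compact, then $H_0-V$ has as many negative eigenvalues
as $V^{1/2}H_0^{-1}V^{1/2}$ has eigenvalues in $(1,\infty)$.} For indefinite
self-adjoint $H_0$ and $H=H_0-K^*N^{-1}K$, with $H_0$, $H$, and $N=N^*$
boundedly invertible, it becomes an equality between indices of pairs of
spectral projections \cite{ASS},
\begin{equation}\label{classical}
\ind\big(E_{H}(\R_-),E_{H_0}(\R_-)\big)
=\ind\big(E_{N-KH_0^{-1}K^*}(\R_-),E_N(\R_-)\big),
\end{equation}
where $\R_-=(-\infty,0)$. This was proved by Gesztesy and Makarov \cite{GM} for
trace class perturbations and by Pushnitski \cite{Push1} for (relatively)
compact ones.

For a dissipative operator $M$, the role of $E_M(\R_-)$ is taken by the
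$\Xi$-operator $\Xi(M)$ of \cite{GMN}, \cite{GM}. Given a finite von Neumann
algebra $\A$ with a normal tracial state $\tau$, Kostrykin, Makarov, and Skripka
set $\xi(M,N)=\tau[\Xi(N)-\Xi(M)]$ and proved \cite[Theorem 3.3]{KMS} that
\begin{equation}\label{kms}
\xi(M,M-K^*N^{-1}K)=\xi(N,N-KM^{-1}K^*)
\end{equation}
if $K\in\A$ and all four dissipative operators in \eqref{kms} are invertible
elements of $\A$. Without invertibility they obtained an equality of two limits.
They evaluated it when $N$ is invertible and $N-K(M+\ii\eps I)^{-1}K^*$ converges
in norm to an invertible operator \cite[Theorem 3.7]{KMS}. Skripka \cite{Sk}
later carried the principle over to semifinite algebras for (relatively) trace
class perturbations.\footnote{Our description of \cite{Sk} rests on its abstract.
We claim no novelty for trace class perturbations of bounded, boundedly
invertible operators.}

The purpose of this paper is to remove three restrictions at once: boundedness,
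invertibility, and the trace class assumption. Let $\tau$ be a semifinite trace,
let $M$ and $N$ be dissipative $\tau$-measurable $\tau$-Fredholm operators, and
let $K$ be $\tau$-compact. Write $P_N$ for the projection onto $\ker N$ and
$N^\dagger$ for the inverse of $N$ on $(\ker N)^\perp$, extended by zero. We
define the Schur complements by
\begin{equation}\label{schur}
\hM=Q(M-K^*N^\dagger K)Q,\qquad \hN=Q_*(N-KM^\dagger K^*)Q_*,
\end{equation}
where $Q$ and $Q_*$ project onto $\ker(P_NK)$ and $\ker(P_MK^*)$, respectively.
For injective $M$ and $N$ these are the operators in \eqref{kms}. The trace in
the definition of $\xi$ is understood as a principal value (Definition
\ref{xidef}).

Our main result (Theorem \ref{main}) states that
\begin{equation}\label{BSP}
\xi(M,\hM)=\xi(N,\hN),
\end{equation}
and that both indices exist, whenever the generalized singular numbers satisfy
\begin{equation}\label{sum}
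\int_1^\infty\mu_s(K)^2\big(\mu_s(\Im M)+\mu_s(\Im N)\big)\,ds<\infty .
\end{equation}
No weaker condition on these singular numbers suffices (Remark \ref{sharp}).

In a finite algebra all the assumptions other than dissipativity hold
automatically. Thus \eqref{BSP} is valid there for \emph{all} affiliated
dissipative $M$, $N$ and \emph{all} affiliated $K$ (Corollary \ref{finite}). In
an infinite algebra, \eqref{sum} has two extreme cases: trace class perturbations
of dissipative operators, and compact perturbations of self-adjoint ones. It also
covers the whole scale between them, where the result appears to be new even for
bounded invertible operators in $\mathcal B(\Hh)$.

As an application, we express $\xi(A,A+\ii B)$ through the characteristic
function of $A+\ii B$, and as an average of self-adjoint indices, with no
invertibility assumption (Theorem \ref{char}). We also compute the boundary
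values whose existence is assumed in \cite{KMS} (Theorem \ref{boundary}).

The compression in \eqref{schur} comes from the inertia theory of Hermitian
matrices with a singular block; see \cite{Maddocks} and \cite[Appendix A]{BCCM},
where the block is also regularized by a small parameter. Self-adjoint operators
with finite Morse indices are treated in \cite{BK}, under conditions that force
$Q=Q_*=I$. The first step of our proof adapts the differentiation of the trace of
a logarithm used in \cite{KMS}. We do not treat operators that fail to be
$\tau$-measurable or have zero in the essential spectrum. For results of that
kind see \cite{GM}, \cite{Push1}, \cite{Push2}, \cite{Sk}.

Throughout, $\A$ is a von Neumann algebra on $\Hh$ with a faithful normal
semifinite trace $\tau$. We write $\cS$ for the $*$-algebra of $\tau$-measurable
operators, in which sums and products are closures of the algebraic ones and are
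continuous for convergence in measure (see \cite{FK}). A projection $e\in\A$ is
called \emph{finite} if $\tau(e)<\infty$, and $e^\perp=I-e$. The union $\cF$ of
the corners $e\cS e$ with $e$ finite is a $*$-ideal of $\cS$; its elements may be
unbounded. An operator $X\in\cS$ is \emph{compact} if $\mu_s(X)\to0$ as
$s\to\infty$, that is, if $E_{|X|}((\delta,\infty))$ is finite for all
$\delta>0$. Compact operators also form a $*$-ideal. We put
$\cL^p=\{X\in\A:\tau(|X|^p)<\infty\}$ and $\|X\|_1=\tau(|X|)$. An operator
$M\in\cS$ is \emph{dissipative} if $\Im M\ge0$, and $\DA$ is the set of
dissipative invertible elements of $\A$.

\section{The $\Xi$-operator of a measurable operator}\label{s2}

Let $M\in\cS$ be dissipative and $\Im z>0$. Both $(M+zI)^*(M+zI)$ and
$(M+zI)(M+zI)^*$ dominate $(\Im z)^2I$. Hence $(M+zI)^{-1}$ lies in $\A$ and has
norm at most $1/\Im z$, and $M$ is maximal dissipative. Compressing the spectral
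measure of its minimal self-adjoint dilation \cite{NF} to $\Hh$ gives a positive
operator measure $F_M$ with $F_M(\R)=I$ and
\[
(M+zI)^{-1}=\int_\R\frac{dF_M(\lambda)}{\lambda+z}.
\]
By Stieltjes inversion, $F_M$ takes values in $\A$. As in \cite{KMS}, we set
\[
\Xi(M)=F_M(\R_-)+\tfrac12F_M(\{0\}).
\]
Since $\int_0^\infty\lambda(\lambda^2+t^2)^{-1}dt=\frac\pi2\sgn\lambda$, with
$\sgn0=0$, we have
\begin{equation}\label{rep}
\Xi(M)=\frac12I-\frac1\pi\int_0^\infty\Re\,(M+\ii tI)^{-1}\,dt,
\end{equation}
where the improper integral converges strongly.

Positivity of $\Im M$ gives, for $Y\in\cS$,
\begin{equation}\label{null}
Y^*(\Im M)Y=0\quad\Longrightarrow\quad MY=M^*Y.
\end{equation}
Applying this to $M$ and $-M^*$ shows that $\ker M=\ker M^*$, so the kernel
projection $P_M$ reduces $M$. If $M$ is injective, its range is therefore dense.
Then $\ii t(M+\ii tI)^{-1}\to0$ strongly as $t\downarrow0$, and $F_M(\{0\})=0$.

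We call a dissipative $M$ \emph{Fredholm} if $E_{|M|}([0,\delta])$ is finite for
some $\delta>0$ (cf.~\cite{Breuer}). Equivalently, there is a finite projection
$e$ such that $M$ is bounded and bounded below on $e^\perp\Hh$. Indeed, a lower
bound greater than $\delta$ forces $E_{|M|}([0,\delta])\wedge e^\perp=0$, whence
$\tau[E_{|M|}([0,\delta])]\le\tau(e)$. The second description persists when $e$
is enlarged, and it shows that the property is stable under compact
perturbations. If $M$ is Fredholm, then $P_M$ is finite, $M^\dagger\in\cS$, and
\[
\Im(-M^\dagger)=(M^\dagger)^*(\Im M)M^\dagger\ge0.
\]

\begin{defn}
A family $X_\eps\in\cS$ converges \emph{locally} to $X$ as $\eps\downarrow0$ if
$X_\eps\to X$ in measure and there is one finite projection $e$ such that
$X_\eps-X\in e\cS e$ for all small $\eps$.
\end{defn}

For example, the bounded truncations $X^{[\eps]}=XE_{|X|}([0,1/\eps])$ converge
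locally to $X$. Here one can take
$e=E_{|X|}((c,\infty))\vee E_{|X^*|}((c,\infty))$ with $c$ large.

\begin{lemma}\label{approx}
\begin{enumerate}[\rm(i)]
\item Local convergence is preserved by adjoints, sums, and products. It is
preserved by inversion if the operators and their limit are invertible in $\cS$.
\item Let $e\in\A$ be a projection. If $M\in\A$ is dissipative and bounded below
on $e^\perp\Hh$, then $M+\ii\eps e\in\DA$ for all $\eps>0$.
\item If $M\in\cS$ is dissipative and Fredholm, then for every sufficiently large
finite projection $e$ the operators
\begin{equation}\label{trunc}
(\Re M)^{[\eps]}+\ii(\Im M)^{[\eps]}+\ii\eps e
\end{equation}
belong to $\DA$ for small $\eps$ and converge locally to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For fixed $Y\in\cS$ and finite $e$, the supports of $Ye$ and $eY$ are
finite. Hence $Ye\cS e$ and $e\cS eY$ lie in one finite corner, which gives the
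first assertion. For the second, $Y_\eps=X^{-1}X_\eps-I$ tends to zero in measure
within a finite corner $e\cS e$, and $(I+Y_\eps)^{-1}-I$ lies in the same corner.
Choose projections $p_\eps$ with $\|Y_\eps p_\eps\|\to0$ and
$\tau(p_\eps^\perp)\to0$. Then $(I+Y_\eps p_\eps)^{-1}\to I$ in norm, and this
operator differs from $(I+Y_\eps)^{-1}$ by one whose support has trace at most
$\tau(p_\eps^\perp)$. Thus $X_\eps^{-1}=(I+Y_\eps)^{-1}X^{-1}\to X^{-1}$ locally.

(ii). Suppose $(M+\ii\eps e)x_k\to0$ with $\|x_k\|=1$. Taking the imaginary part
of the quadratic form gives $ex_k\to0$. Then $Me^\perp x_k\to0$, so
$e^\perp x_k\to0$, a contradiction. Thus $M+\ii\eps e$ is bounded below. Being
injective and dissipative, it also has dense range.

(iii). Take $e$ so large that $M$ is bounded below on $e^\perp\Hh$ and both
truncation errors lie in $e\cS e$ for small $\eps$. Then apply (ii).
\end{proof}

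The next theorem will take the place of the norm continuity of the operator
logarithm. The operator $M$ in it may have zero in its spectrum, and no
integrability of $\log|M|$ is assumed.

\begin{thm}\label{cont}
Let $M\in\cS$ be dissipative and Fredholm.
\begin{enumerate}[\rm(i)]
\item If $T$ is dissipative and $T-M\in\cF$, then $\Xi(T)-\Xi(M)\in\cL^1$.
\item If $M$ is injective and dissipative operators $M_\eps$ converge locally to
$M$, then $\tau[\Xi(M_\eps)-\Xi(M)]\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{approx}\,(iii) there is $T_0\in\DA$ with $M-T_0\in\cF$. Choose a
finite projection $e$ such that all the operators under consideration lie in
$T_0+e\cS e$. Choose also a finite projection $f\ge e$ with $f^\perp T_0^{-1}e=0$.

Let $T\in T_0+e\cS e$ be dissipative. For $t>0$ put
\[
R(t)=(T+\ii tI)^{-1},\quad R_0(t)=(T_0+\ii tI)^{-1},\quad
W(t)=(T_0+\ii tI)R(t)-I.
\]
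Then $W(t)=(T_0-T)R(t)=eW(t)$, and therefore
\[
R(t)-R_0(t)=R_0(t)eW(t),\qquad\|W(t)\|\le2+\|T_0\|/t.
\]
We have $\|R_0(t)\|\le c(1+t)^{-1}$ and
\[
R_0(t)=T_0^{-1}-\ii tR_0(t)T_0^{-1}=(\ii t)^{-1}\big(I-T_0R_0(t)\big).
\]
Since $f^\perp T_0^{-1}e=f^\perp e=0$, it follows that
$\|f^\perp R_0(t)e\|\le c'\min(t,t^{-2})$. Consequently,
\begin{equation}\label{dom}
\|f^\perp(R(t)-R_0(t))\|_1\le c''\tau(e)(1+t^2)^{-1},
\end{equation}
with $c''$ independent of $T$.

Let $D=\Xi(T)-\Xi(T_0)$. By \eqref{rep} and \eqref{dom},
$f^\perp Df^\perp\in\cL^1$. The other three corners of $D$ are bounded and
contain the factor $f\in\cL^1$. Hence $D\in\cL^1$. This applies to $M$ as well,
which proves (i). Moreover,
\begin{equation}\label{split}
\tau[D]=\tau[f\Xi(T)]-\tau[f\Xi(T_0)]
-\frac1\pi\int_0^\infty\Re\tau\big[f^\perp(R(t)-R_0(t))\big]dt.
\end{equation}

To prove (ii), fix $z$ with $\Im z>0$. By Lemma \ref{approx}\,(i), the
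differences $(M_\eps+zI)^{-1}-(M+zI)^{-1}$ tend to zero in measure within a
finite corner. They are uniformly bounded, so they tend to zero in
$\|\cdot\|_1$. By \eqref{dom} and dominated convergence, the integral in
\eqref{split} for $T=M_\eps$ tends to the one for $T=M$.

The measures $\tau[fF_{M_\eps}(\cdot)]$ and $\tau[fF_M(\cdot)]$ all have mass
$\tau(f)$, and we have just shown that their Stieltjes transforms converge. So
the measures converge weakly. The limit has no atom at zero because $M$ is
injective. Hence $\tau[f\Xi(M_\eps)]\to\tau[f\Xi(M)]$, and (ii) follows from
\eqref{split}.
\end{proof}

We also need a differentiation formula for two paths at once. Neither path is
required to have a trace class derivative.

\begin{lemma}\label{diff}
Let $T_s$ and $\tT_s$, $s\in[0,1]$, be norm $C^1$-paths in $\DA$, and put
$V_s=\tT_s-T_s$ and $D_s=\Xi(\tT_s)-\Xi(T_s)$. Assume that, for all $s$ and all
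$X\in\A$,
\[
\|\dot V_s\|_1\le c,\qquad
\|V_sX\dot T_s\|_1+\|\dot T_sXV_s\|_1\le c\|X\|.
\]
Then $D_1-D_0\in\cL^1$ and
\begin{equation}\label{difff}
\tau[D_1-D_0]=\frac1\pi\Im\int_0^1
\tau\big[\tT_s^{-1}\dot V_s+(\tT_s^{-1}-T_s^{-1})\dot T_s\big]ds.
\end{equation}
\end{lemma}

\begin{proof}
The resolvents $R=(T_s+\ii tI)^{-1}$ and $\tR=(\tT_s+\ii tI)^{-1}$ have norms
$O((1+t)^{-1})$, uniformly in $s$. By \eqref{rep},
$D_1-D_0=\frac1\pi\Re\int_0^1\!\int_0^\infty G\,dt\,ds$, where
\[
G=\partial_s(R-\tR)=\tR\dot V\tR+(\tR-R)\dot T\tR+R\dot T(\tR-R).
\]
Since $\tR-R=-\tR VR$, each of the three terms has trace norm $O((1+t)^{-2})$.
The same holds for $\tR^2\dot V$, $\tR(\tR-R)\dot T$, and $(\tR-R)R\dot T$. By
Lemma \ref{a1}\,(ii),
\[
\tau[G]=\tau\big[\tR^2\dot V+(\tR^2-R^2)\dot T\big].
\]
Now integrate, using Lemma \ref{a1}\,(iii), the identity
$\int_0^\infty R^2dt=-\ii T_s^{-1}$, and its analog for $\tR$.
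\end{proof}

We close the section with a form of Sylvester's law of inertia.

\begin{cor}\label{sylv}
Let $M\in\cS$ be dissipative, Fredholm, and injective. Let $X$ be a positive
invertible element of $\A$ with $X-I\in\cF$. Then $\tau[\Xi(XMX)-\Xi(M)]=0$.
\end{cor}

\begin{proof}
If $M\in\DA$, apply Lemma \ref{diff} with $T_s=M$ and $\tT_s=X^sMX^s$. Here
$\log X\in\cL^1$, and the integrand in \eqref{difff} is the real number
$2\tau[\log X]$. In general, take $M_\eps\in\DA$ converging locally to $M$. Then
$XM_\eps X\to XMX$ locally, and Theorem \ref{cont} applies to both families.
\end{proof}

\section{The Birman-Schwinger principle}\label{s3}

A compact perturbation need not change the $\Xi$-operator by a trace class
operator, even in the self-adjoint case \cite[Section 3]{GM}. We therefore
regularize the trace. Let $g_\delta(x)=\sgn(x)\max(|x|-\delta,0)$, and for a
compact self-adjoint $D\in\A$ put
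\begin{equation}\label{pv}
\pv[D]=\lim_{\delta\downarrow0}\tau[g_\delta(D)],
\end{equation}
provided the limit exists and is finite.

\begin{defn}\label{xidef}
Let $M,N\in\cS$ be dissipative. If $\Xi(N)-\Xi(M)$ is compact and has a principal
value trace \eqref{pv}, we say that the $\xi$-index of the pair exists and set
\[
\xi(M,N)=\pv[\Xi(N)-\Xi(M)].
\]
\end{defn}

\begin{rem}
By Lemma \ref{a2}, $\pv$ is the trace on $\cL^1$, is the index on compact
differences of projections, and is additive under trace class perturbations.
Hence $\xi$ extends both the index of \cite{KMS} and the generalized trace of a
pair of $\Xi$-operators defined in \cite[Section 2]{GM}.
\end{rem}

Theorem \ref{cont}\,(i) and Lemma \ref{a2}\,(i) give a chain rule. Let $M$, $M_1$,
$N$, $N_1$ be dissipative and Fredholm, with $M_1-M\in\cF$ and $N_1-N\in\cF$.
Then $\xi(M_1,N_1)$ exists if and only if $\xi(M,N)$ does, and
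\begin{equation}\label{chain}
\xi(M_1,N_1)=\xi(M,N)+\xi(N,N_1)-\xi(M,M_1).
\end{equation}

Suppose now that $M$ and $N$ are dissipative and Fredholm and that $K$ is
compact. The projections in \eqref{schur} satisfy $\tau(Q^\perp)\le\tau(P_N)$ and
$\tau(Q_*^\perp)\le\tau(P_M)$. Hence $\hM-M$ and $\hN-N$ are compact, and $\hM$
and $\hN$ are dissipative and Fredholm.

\begin{thm}\label{main}
Let $M,N\in\cS$ be dissipative and Fredholm, let $K\in\cS$ be compact, and assume
\eqref{sum}. Then the indices $\xi(M,\hM)$ and $\xi(N,\hN)$ exist, and
\[
\xi(M,\hM)=\xi(N,\hN).
\]
In particular, \eqref{kms} holds if $M$ and $N$ are injective.
\end{thm}

Before giving the proof, we spell out condition \eqref{sum}. It is void if
$\tau(I)<\infty$. It is also void if $M$ and $N$ are self-adjoint, so the theorem
contains \eqref{classical} for bounded $H_0$ and compact $K$. It holds for all
$M$ and $N$ if $K\in\cL^2$, and for all compact $K$ if $\Im M,\Im N\in\cL^1$. By
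H\"older's inequality it holds if
\[
K\in\cL^{2p},\qquad\Im M,\ \Im N\in\cL^q,\qquad
\frac1p+\frac1q=1,\quad1<p<\infty.
\]
Finally, \eqref{sum} is unaffected when $M$, $N$, $K$ are changed by elements of
$\cF$, because $\mu_{s+\tau(e)}(X+Y)\le\mu_s(X)$ for $Y\in e\cS e$.

Kernels are handled by the following lemma. The family $\hM_\eps$ in it diverges
whenever $P_NK\ne0$. The idea is to make it converge to an injective operator by
a congruence.

\begin{lemma}\label{kernel}
Let $M,N\in\cS$ be dissipative and Fredholm, let $K\in\cS$ be compact, and let
$e\ge P_N\vee P_{\hM}$ be a finite projection. Then, for $\eps>0$, the operators
\[
N_\eps=N+\ii\eps e\quad\text{and}\quad\hM_\eps=M+\ii\eps e-K^*N_\eps^{-1}K
\]
are injective, $\hM_\eps-\hM\in\cF$, and
$\lim_{\eps\downarrow0}\xi(\hM,\hM_\eps)=0$.
\end{lemma}

\begin{proof}
Write $P=P_N$ and $S=M-K^*N^\dagger K$, so that $S$ is dissipative and $\hM=QSQ$.

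If $p$ is the kernel projection of $N_\eps$, then $p(\Im N_\eps)p=0$ gives $ep=0$.
Hence $Np=0$, so $p\le P\le e$ and $p=0$. Next, let $p$ be the kernel projection
of $\hM_\eps$ and put $Y=N_\eps^{-1}Kp$. Then
\[
0=p(\Im\hM_\eps)p\ge\eps(pep+Y^*eY),
\]
so $ep=eY=0$. Thus $Kp=NY$ and $PY=0$, which yields $PKp=0$ and $Y=N^\dagger Kp$.
Therefore $p\le Q$ and $Sp=\hM_\eps p=0$. It follows that $p\le P_{\hM}\le e$,
and again $p=0$.

Since $P\le e$, the projection $P$ reduces $N_\eps$, and
\begin{equation}\label{gamma}
N_\eps^{-1}=(\ii\eps)^{-1}P+\Gamma_\eps,\qquad
\Gamma_\eps=(N_\eps+\ii P)^{-1}P^\perp .
\end{equation}
By Lemma \ref{approx}\,(i), $\Gamma_\eps\to N^\dagger$ locally. Multiplying
$N_\eps\Gamma_\eps=P^\perp$ by $N^\dagger$ on the left gives
$\Gamma_\eps=N^\dagger-\ii\eps N^\dagger e\Gamma_\eps$. Hence
\begin{equation}\label{expand}
\hM_\eps=S+\ii\eps^{-1}K^*PK+\ii\eps C_\eps,\qquad
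C_\eps=e+K^*N^\dagger e\Gamma_\eps K.
\end{equation}
In particular, $\hM_\eps-\hM\in\cF$. The operators $C_\eps$ converge locally to
$C=e+K^*N^\dagger eN^\dagger K\in\cF$.

Decompose $I=p_0+p_1+p_2$, where
\[
p_0=P_{\hM}^\perp,\qquad p_1=P_{\hM}-Q^\perp,\qquad p_2=Q^\perp,
\]
and write $S_{jk}=p_jSp_k$. The projections $p_1$ and $p_2$ are finite, and $p_2$
is the support of $K^*PK$. Since $p_1\le Q$ and $\hM p_1=p_1\hM=0$, we have
\[
S_{00}=\hM,\qquad S_{01}=S_{10}=S_{11}=0.
\]
Put $X_\eps=p_0+\eps^{-1/2}p_1+\eps^{1/2}p_2$. By \eqref{expand},
\begin{align*}
X_\eps\hM_\eps X_\eps={}&\hM+S_{12}+S_{21}+\ii K^*PK\\
&+\eps^{1/2}(S_{02}+S_{20})+\eps S_{22}+\ii\eps X_\eps C_\eps X_\eps .
\end{align*}
All the operators $p_jC_\eps p_k$ lie in one finite corner. Therefore
\begin{equation}\label{limit}
X_\eps\hM_\eps X_\eps\to\hM+Z\quad\text{locally},
\end{equation}
where
\[
Z=S_{12}+S_{21}+\ii(p_1Cp_1+K^*PK).
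\]

We now examine $Z$. From $S_{11}=0$ and \eqref{null} we get $Sp_1=S^*p_1$, so
$S_{21}=S_{12}^*$. Also
\[
0=p_1(\Im S)p_1\ge p_1K^*\Im(-N^\dagger)Kp_1\ge0,
\]
and \eqref{null} gives $N^\dagger Kp_1=(N^\dagger)^*Kp_1$. As $p_1\le e$, it
follows that
\[
p_1Cp_1=p_1+(N^\dagger Kp_1)^*e(N^\dagger Kp_1)\ge p_1.
\]
Thus $Z$ lies in the corner of $p_1+p_2$, and $\Im Z=p_1Cp_1+K^*PK$ is
nonnegative with support $p_1+p_2$. The direct sum $\hM+Z$ is therefore
dissipative, Fredholm, and injective, and
\[
\Xi(\hM+Z)-\Xi(\hM)=\Xi(Z)-\tfrac12I=:D\in\cL^1.
\]
The self-adjoint unitary $J=I-2p_2$ satisfies $JZJ=-Z^*$, and
$\Xi(-Z^*)=I-\Xi(Z)$ by \eqref{rep}. Hence $JDJ=-D$, and so $\xi(\hM,\hM+Z)=0$.
Combining this with Corollary \ref{sylv}, we obtain
\[
\xi(\hM,\hM_\eps)=\xi(\hM+Z,X_\eps\hM_\eps X_\eps).
\]
The right-hand side tends to zero by \eqref{limit} and Theorem \ref{cont}\,(ii).
\end{proof}

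\begin{proof}[Proof of Theorem \ref{main}]
To a triple $(M,N,K)$ we associate the dissipative operator matrix
\[
\bM=\begin{pmatrix}M&K^*\\K&N\end{pmatrix}.
\]
Call the triple \emph{regular} if $M$, $N$, and $\bM$ are bounded and have
bounded inverses. In that case $\hM,\hN\in\DA$, their inverses being the diagonal
entries of $\bM^{-1}$.

\smallskip
\emph{Step 1: regular triples.} We first find a regular triple $(M_0,N_0,K_0)$
for which both indices exist and vanish.

If $K\in\cL^2$, take $(M_0,N_0,K_0)=(M,N,0)$.

If $K\notin\cL^2$, then \eqref{sum} and the monotonicity of $\mu_s$ force $\Im M$
and $\Im N$ to be compact. So $\Re M$ is Fredholm, and for small $\delta$ the
operator
\[
M_0=\Re M+2\delta E_{|\Re M|}([0,\delta])
\]
is self-adjoint and invertible, with $M_0-\Re M\in\cF\cap\A$. Define $N_0$ in the
same way, and put $K_0=KE_{|K|}([0,\eta])$, so that $K-K_0\in\cF\cap\A$. For
small $\eta>0$ this triple is regular. By \eqref{rep} and the resolvent identity,
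$\Xi(\hM_0)-\Xi(M_0)$ and $\Xi(\hN_0)-\Xi(N_0)$ are compact and have norm
$O(\eta^2)$. They are differences of projections, so by Lemma \ref{a2}\,(ii) both
indices vanish once these norms are less than one.

In either case $\bM-\bM_0$ has compact entries. Hence we can choose a finite
projection $e$ such that
\[
\|(\bM-\bM_0)(e\oplus e)^\perp\|\cdot
\max\big(\|M_0^{-1}\|,\|N_0^{-1}\|,\|\bM_0^{-1}\|\big)<1.
\]
Every convex combination of $\bM_0$ and $\bM$ is then bounded below on the range
of $(e\oplus e)^\perp$, and its diagonal entries are bounded below on
$e^\perp\Hh$. By Lemma \ref{approx}\,(ii), applied in $\A$ and in
$\A\otimes M_2(\C)$, the triples
\begin{align*}
M_s&=(1-s)M_0+sM+\ii s(1-s)e,\\
N_s&=(1-s)N_0+sN+\ii s(1-s)e,\\
K_s&=(1-s)K_0+sK
\end{align*}
are regular for all $s\in[0,1]$.

The operator $K_s$ is $K$ times a contraction. In the first case $K$ and
$\dot K_s=K$ lie in $\cL^2$, while $\dot M_s$ and $\dot N_s$ are bounded in
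$\cL^1$. In the second case $\dot K_s$, $\dot M_s-\ii\Im M$, and
$\dot N_s-\ii\Im N$ are bounded in $\cL^1$. Consider a product of elements of $\A$
that contains either
\begin{enumerate}[(a)]
\item a factor $\dot K_s$ or $\dot K_s^*$, and a factor $K_s$ or $K_s^*$; or
\item a factor $\dot M_s$ or $\dot N_s$, and both factors $K_s$ and $K_s^*$.
\end{enumerate}
By \eqref{sum} and Lemma \ref{a1}\,(i), its trace norm is at most a constant,
independent of $s$, times the product of the norms of the remaining factors.

From now on we drop the subscript $s$. For $V=\hM-M=-K^*N^{-1}K$ we have
\[
\dot V=K^*N^{-1}\dot NN^{-1}K-\dot K^*N^{-1}K-K^*N^{-1}\dot K.
\]
By (a) and (b), Lemma \ref{diff} applies to the paths $T=M$ and $\tT=\hM$. The
identity $\hN N^{-1}K=KM^{-1}\hM$ gives
\[
N^{-1}K\hM^{-1}=\hN^{-1}KM^{-1},\qquad
N^{-1}K\hM^{-1}K^*N^{-1}=\hN^{-1}-N^{-1}.
\]
Using these relations and Lemma \ref{a1}\,(ii), we rewrite the integrand in
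\eqref{difff} as
\begin{align*}
&\tau\big[(\hM^{-1}-M^{-1})\dot M\big]+\tau\big[(\hN^{-1}-N^{-1})\dot N\big]\\
&\qquad-\tau\big[\hN^{-1}KM^{-1}\dot K^*\big]
-\tau\big[\hM^{-1}K^*N^{-1}\dot K\big].
\end{align*}
This expression is invariant under $(M,N,K)\mapsto(N,M,K^*)$. So, as $s$ goes
from $0$ to $1$, the operators $\Xi(\hM)-\Xi(M)$ and $\Xi(\hN)-\Xi(N)$ change by
elements of $\cL^1$ with the same trace. Both have principal value trace zero at
$s=0$. By Lemma \ref{a2}\,(i), the two indices exist and are equal at $s=1$.

\smallskip
\emph{Step 2: $M$, $N$, $\hM$, and $\hN$ are injective.} Choose $\delta>0$ and a
finite projection $e$ with the following properties: $M$ and $N$ are bounded
below by $\delta$ on $e^\perp\Hh$; the norms of $Ke^\perp$ and $K^*e^\perp$ are at
most $\delta/2$; and, for small $\eps$, the truncation errors of $K$ and of the
real and imaginary parts of $M$ and $N$ lie in $e\cS e$. Define $M_\eps$ and
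$N_\eps$ by \eqref{trunc}, and let $K_\eps=K^{[\eps]}$. These triples satisfy
\eqref{sum}, and they are regular by Lemma \ref{approx}\,(ii). By Step 1,
\begin{equation}\label{epsid}
\xi(M_\eps,\hM_\eps)=\xi(N_\eps,\hN_\eps).
\end{equation}
By Lemma \ref{approx}\,(i), the four operators in \eqref{epsid} converge locally
to $M$, $\hM$, $N$, $\hN$. The chain rule \eqref{chain} shows that $\xi(M,\hM)$
and $\xi(N,\hN)$ exist and that
\begin{equation}\label{defect}
\begin{split}
\xi(M,\hM)-\xi(N,\hN)={}&\xi(M,M_\eps)-\xi(\hM,\hM_\eps)\\
&-\xi(N,N_\eps)+\xi(\hN,\hN_\eps).
\end{split}
\end{equation}
Each term on the right tends to zero by Theorem \ref{cont}\,(ii).

\smallskip
\emph{Step 3: the general case.} Let $e$ be a finite projection dominating $P_M$,
$P_N$, $P_{\hM}$, and $P_{\hN}$. This time put $M_\eps=M+\ii\eps e$,
$N_\eps=N+\ii\eps e$, and $K_\eps=K$. Lemma \ref{kernel}, applied to $(M,N,K)$
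and to $(N,M,K^*)$, shows that these triples are covered by Step 2. Thus
\eqref{epsid} holds. By \eqref{chain}, the indices $\xi(M,\hM)$ and $\xi(N,\hN)$
exist and satisfy \eqref{defect}. The terms $\xi(\hM,\hM_\eps)$ and
$\xi(\hN,\hN_\eps)$ tend to zero by Lemma \ref{kernel}. The other two tend to
zero by the same lemma with $K=0$.
\end{proof}

In the setting of \cite{KMS} no hypothesis remains.

\begin{cor}\label{finite}
Let $\A$ be a finite von Neumann algebra and $\tau$ a normal tracial state, not
necessarily faithful. Let $M$, $N$, $K$ be closed densely defined operators
affiliated with $\A$, with $M$ and $N$ dissipative. Then
\[
\tau[\Xi(\hM)]-\tau[\Xi(M)]=\tau[\Xi(\hN)]-\tau[\Xi(N)].
\]
The common value equals
\[
\lim_{\eps\downarrow0}
\xi\big(M+\ii\eps I,\,M+\ii\eps I-K^*(N+\ii\eps I)^{-1}K\big),
\]
which for bounded operators is the limit in {\rm\cite[Theorem 3.7\,(i)]{KMS}}.
\end{cor}

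\begin{proof}
The support of $\tau$ is a central projection, so it reduces all the operators
involved, and we may assume that $\tau$ is faithful. Every projection is then
finite. Hence $M$, $N$, $K$ are measurable and compact, $M$ and $N$ are Fredholm,
and the integrand in \eqref{sum} vanishes. Theorem \ref{main} gives the first
claim. The second follows from Step 3 of its proof with $e=I$.
\end{proof}

\begin{rem}\label{sharp}
Condition \eqref{sum} is sharp. Let $k$ and $b$ be any bounded nonincreasing
nonnegative functions on $(0,\infty)$ with $k(s)\to0$ as $s\to\infty$ and
$\int_1^\infty k^2b\,ds=\infty$. In $\A=L^\infty(0,\infty)$ take $M=1+\ii b$,
$N=1$, and $K=k$. All other hypotheses of Theorem \ref{main} hold, and the
singular number functions of $K$ and $\Im M$ are $k$ and $b$ almost everywhere.
However,
\[
\Xi(\hM)-\Xi(M)=\frac1\pi\int_0^{k^2}\frac{b\,du}{(1-u)^2+b^2}\ge c\,k^2b
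\]
with $c>0$, so the limit \eqref{pv} is $+\infty$. Diagonal operators give the
same example in $\mathcal B(\ell^2)$.
\end{rem}

\begin{rem}
The other features of Theorem \ref{main} cannot be dropped either. If
$\tau(I)=\infty$, $M=N=I$, and $K=2I$, then $\Xi(\hM)-\Xi(M)=I$ is not compact.
Without the Fredholm property this difference can fail to be compact for a
self-adjoint perturbation of rank one, as in Krein's example \cite{KM}. Finally,
for the scalars $M=K=1$ and $N=0$ both sides of \eqref{BSP} equal $1/2$, whereas
omitting $Q$ from \eqref{schur} would make the left side zero.
\end{rem}

\section{The Birman-Krein formula without invertibility}\label{s4}

We now apply Theorem \ref{main} to a perturbation $A\mapsto A+\ii B$ of a
self-adjoint operator. Since $A+\ii B$ may be singular, we define its
characteristic function at zero by
\begin{equation}\label{Sdef}
\mathbf S=I-2\ii B^{1/2}(A+\ii B)^\dagger B^{1/2}.
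\end{equation}
On the unit circle we take $\arg z\in(-\pi,\pi)$ for $z\ne-1$. We set
$\arg(-1)=0$, the mean of the two one-sided limits.

\begin{thm}\label{char}
Let $A=A^*\in\cS$ be Fredholm, and let $0\le B\in\cS$ satisfy
$\int_1^\infty\mu_s(B)\,ds<\infty$. Let $q$ be the projection onto
$\ker(P_AB^{1/2})$, and put $L=qB^{1/2}A^\dagger B^{1/2}q$. Then $\mathbf S$ is
unitary and
\begin{equation}\label{BK}
\begin{split}
\xi(A,A+\ii B)&=\frac1\pi\tau[\arctan L]=-\frac1{2\pi}\tau[\arg\mathbf S]\\
&=\frac1\pi\int_\R\frac{\xi(A,A+tB)}{1+t^2}\,dt.
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Put $K=B^{1/2}$. Since $K\in\cL^2+\cF$ and $A^\dagger\in\A+\cF$, we have
$L\in\cL^1+\cF$, and therefore $\arctan L\in\cL^1$. The triple $(A,\ii I,K)$
satisfies \eqref{sum}, and its Schur complements are $A+\ii B$ and $\ii q-L$. By
the spectral theorem,
\[
\Xi(\ii q-L)-\Xi(\ii I)=\frac1\pi\arctan L.
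\]
Theorem \ref{main} now gives the first equality.

Let $T=A+\ii B$, $Y=T^\dagger K$, and $U=I-\ii KY=\frac12(I+\mathbf S)$. From
$P_TBP_T=0$ we get $P_TK=0$. Hence $TY=K$, that is, $AY=KU$. It follows that
$P_AKU=0$, so $U=qU$, and that $Y=A^\dagger KU+P_AY$. As $qKP_A=0$, we obtain
$qKY=LU$ and $U=q-\ii LU$. Thus
\[
\mathbf S=2(I+\ii L)^{-1}q-I=q\exp(-2\ii\arctan L)-q^\perp .
\]
So $\mathbf S$ is unitary and $\arg\mathbf S=-2\arctan L$, which is the second
equality.

Finally, for $t>0$ apply Theorem \ref{main} to the triples $(A,\mp t^{-1}I,K)$.
Their Schur complements are $A\pm tB$ and $\mp t^{-1}q-L$. For all but countably
many $t$, neither $t^{-1}$ nor $-t^{-1}$ is an eigenvalue of the compact operator
$L$, and then
\begin{align*}
\xi(A,A+tB)&=-\tfrac12\tau(q^\perp)-\tau\big[E_L((-\infty,-t^{-1}))\big],\\
\xi(A,A-tB)&=\tfrac12\tau(q^\perp)+\tau\big[E_L((t^{-1},\infty))\big].
\end{align*}
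Since $\int_{1/\lambda}^\infty(1+t^2)^{-1}dt=\arctan\lambda$ for $\lambda>0$,
Fubini's theorem yields the last equality.
\end{proof}

\begin{rem}
For invertible elements $A$ and $A+\ii B$ of a finite algebra, the first line of
\eqref{BK} is \cite[Theorem 4.1]{KMS}. The sign of $\arg\mathbf S$ printed in the
preprint of that paper is the opposite one; the scalar case $A=B=1$, where
$\xi=1/4$ and $\mathbf S=-\ii$, confirms the sign above. In $\mathcal B(\Hh)$,
with $A+t_0B$ invertible for some real $t_0$, the averaging formula and the
relation $\det\mathbf S=\exp(-2\pi\ii\xi)$ are due to Gesztesy and Makarov
\cite[Section 4]{GM}, who give the kernel the weight $0$ instead of $1/2$.
\end{rem}

Our last result identifies the boundary values of the sandwiched resolvent in a
finite algebra.

\begin{thm}\label{boundary}
Let $\tau(I)<\infty$, let $M\in\cS$ be dissipative, and let $K\in\cS$. The limit
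\[
K(M+\ii0I)^{-1}K^*=\lim_{\eps\downarrow0}K(M+\ii\eps I)^{-1}K^*
\]
exists in measure if and only if $P_MK^*=0$, and it then equals $KM^\dagger K^*$.
In this case, for every injective dissipative $N\in\cS$,
\[
\xi(M,M-K^*N^{-1}K)=\xi\big(N,N-K(M+\ii0I)^{-1}K^*\big).
\]
\end{thm}

\begin{proof}
By \eqref{gamma}, with $M$ in place of $N$ and $e=I$,
\[
K(M+\ii\eps I)^{-1}K^*-(\ii\eps)^{-1}KP_MK^*\to KM^\dagger K^*
\]
in measure. This proves the first assertion. If $P_MK^*=0$ and $N$ is injective,
then $Q=Q_*=I$, and Theorem \ref{main} gives the second.
\end{proof}

\begin{rem}
Theorem \ref{boundary} removes from \cite[Theorem 3.7\,(iii)]{KMS} both the norm
convergence and the invertibility of the limit. It also shows that for
self-adjoint $M$ the boundary value is self-adjoint whenever it exists.
Consequently, for faithful $\tau$, the scattering operator of
\cite[Hypothesis 4.2]{KMS}, which is built from the imaginary part of this
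boundary value, is always the identity.
\end{rem}

\appendix
\section{}\label{sa}

This appendix collects the facts about traces used above. We begin with known
results.

\begin{lemma}\label{a1}
\begin{enumerate}[\rm(i)]
\item For $X_1,\dots,X_n\in\A$,
\[
\|X_1\cdots X_n\|_1\le\int_0^\infty\mu_s(X_1)\cdots\mu_s(X_n)\,ds.
\]
\item If $X,Y\in\A$ and both $XY$ and $YX$ lie in $\cL^1$, then
$\tau[XY]=\tau[YX]$.
\item Let $G$ be a norm continuous $\A$-valued function on a product of
intervals, with $\int(\|G\|+\|G\|_1)<\infty$. Then $\int G\in\cL^1$ and
$\tau[\int G]=\int\tau[G]$.
\item If $D=D^*\in\A$ and $C=C^*\in\cL^1$, there is a compactly supported
$\zeta\in L^1(\R)$ such that, for all $g\in C^\infty(\R)$,
\[
\tau[g(D+C)-g(D)]=\int_\R g'(\lambda)\zeta(\lambda)\,d\lambda.
\]
\end{enumerate}
\end{lemma}

Part (i) follows from \cite[Theorem 4.2]{FK} by induction and Hardy's lemma. Part
(ii) is due to Brown and Kosaki \cite{BrK}. In (iii), continuity implies that all
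values of $G$ are supported under the supremum of one increasing sequence of
finite projections $p_n$. One then applies the bounded functionals
$X\mapsto\tau[p_nYX]$, $Y\in\A$, and lets $n\to\infty$. Part (iv) is the
Lifshits-Krein trace formula for semifinite algebras \cite{CP}, \cite{ADS}.

The second lemma gives the two properties of the principal value trace \eqref{pv}
that we need.

\begin{lemma}\label{a2}
\begin{enumerate}[\rm(i)]
\item Let $D=D^*\in\A$ be compact and $C=C^*\in\cL^1$. If $\pv[D]$ exists, then
so does $\pv[D+C]$, and $\pv[D+C]=\pv[D]+\tau[C]$.
\item If $p,q\in\A$ are projections and $p-q$ is compact, then
\[
\pv[p-q]=\tau(p\wedge q^\perp)-\tau(p^\perp\wedge q),
\]
which is the $\tau$-index of the pair $(p,q)$. It vanishes if $\|p-q\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Mollifying $g_\delta$ gives smooth functions that vanish on
$[-\delta/2,\delta/2]$ and converge uniformly to $g_\delta$, with derivatives
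converging boundedly almost everywhere. The spectral projections of $D$ and $D+C$
for the complement of this interval are finite. We may therefore pass to the
limit in Lemma \ref{a1}\,(iv) and obtain
\[
\tau[g_\delta(D+C)]-\tau[g_\delta(D)]
=\int_{|\lambda|>\delta}\zeta(\lambda)\,d\lambda.
\]
As $\delta\downarrow0$, the right side tends to $\int_\R\zeta\,d\lambda=\tau[C]$.

(ii). We use the symmetry from \cite{ASS}. The operators $D=p-q$ and $W=I-p-q$
satisfy $WD=-DW$ and $W^2=I-D^2$. Hence $\sgn W\in\A$ implements an equivalence
between $E_D(\Delta)$ and $E_D(-\Delta)$ for every Borel set
$\Delta\subset(0,1)$. Since $g_\delta$ is odd, for $0<\delta<1$ we get
\[
\tau[g_\delta(D)]=(1-\delta)\big(\tau[E_D(\{1\})]-\tau[E_D(\{-1\})]\big).
\]
It remains to note that $E_D(\{1\})=p\wedge q^\perp$ and
$E_D(\{-1\})=p^\perp\wedge q$.
\end{proof}

\end{document}
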